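\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Rider's spectral gap by counting weights:\\
a short route to non-commutative Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rider's uniform spectral gap theorem for the unitary groups. It counts the non-zero coordinates of the weights of a representation, and needs no character formula and no Young tableaux. It gives the optimal constant for every subgroup $U(k)\subset U(n)$, which answers a question of Pisier. We deduce, for an arbitrary compact group, that randomly Sidon sets are Sidon and that finite unions of Sidon sets are Sidon. For these two applications we also show that Rider's measure can be replaced by a heat kernel, for which the required gap takes a few lines to check.
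\end{abstract}

\tableofcontents
\bigskip

In 1970 Drury \cite{Dr} proved that, in the dual of a compact Abelian group, a union of two Sidon sets is again Sidon. Rider \cite{Ri} strengthened this by showing that it is enough to verify the Sidon inequality on average, after randomizing the Fourier coefficients. He announced that both results hold for all compact groups, but his proof never appeared. Wilson \cite{Wi} later obtained the union theorem for connected groups from their structure theory.

The Abelian proofs rest on Riesz products. In general one needs a substitute on products of unitary groups, with estimates independent of the dimensions. Rider's substitute is the law of a random unitary matrix which is Haar distributed on a random subspace of half the dimension, and is the identity on the orthogonal complement. His key theorem says that the Fourier transform of this law equals $1/2$ at the defining representation and its conjugate, and stays uniformly below $1/2$ at every other nontrivial irreducible representation.

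Pisier \cite[Theorem 2.1]{Pi1} reconstructed a proof of this theorem. He expresses the Fourier coefficients through skew Schur polynomials, and estimates them by Weyl's dimension formula in a series of cases, according to the shape of the Young diagram and the parity of the dimension. He also found a second route to the results on Sidon sets (\cite[\S 5]{Pi2} and \cite[\S 6]{Pi1}), through domination by Gaussian variables, the Mehler semigroup and a decomposition of tensors in $L_1\otimes L_1$. That route gives no information on Rider's measure. These are the only proofs for general compact groups that we know of.

The purpose of this note is to give a simpler proof, both of the spectral gap and of its consequences. Let $V$ be an irreducible representation of $U(n)$ other than the trivial one, the defining one and its conjugate, and let $W$ be the space of vectors fixed by $U(k)$. In \S\ref{s2} we show that
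\begin{equation}\label{main}
\frac{\dim W}{\dim V}\le \frac{(n-k)(n-k+1)}{n(n+1)}\qquad(1\le k<n).
\end{equation}
Rider's theorem follows by taking $k$ close to $n/2$, and the idea is easiest to see in that case. A weight occurring in $W$ must vanish on the first $k$ coordinates. If a weight has two non-zero coordinates, at most a quarter of its permutations do so. The other weights lie on the coordinate axes, and they account for little of $V$, because the raising operators move them injectively off the axes.

In \S\ref{s3} we pass to Sidon sets. The underlying idea is Drury's convolution trick, as in \cite{Ri,Pi1}. We arrange it as the restriction to $G$ of a single continuous function on a product of unitary groups, so that no measure-valued random variables are needed. In \S\ref{s4} we give a second proof of the one fact from \S\ref{s2} that is used in \S\ref{s3}, by means of the heat kernel. Beyond the Peter--Weyl theory, \S\ref{s2} and \S\ref{s3} use only the theorem of the highest weight.

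\section{Notation. Sidon sets. Spectral gaps}\label{s1}

Let $G$ be a compact group. We write $m_G$, or simply $dx$, for its Haar probability, and $\hat G$ for its set of irreducible unitary representations (irreps) up to equivalence. The dimension of $\pi$ is $d_\pi$. Matrices carry the operator norm, and the space $M(G)$ of Radon measures carries the total variation norm. A function $f$ is identified with the measure $fm_G$. For $\mu\in M(G)$ we put
$$\hat\mu(\pi)=\int\pi(x)\,\mu(dx),\qquad \|\mu\|_*=\sup\nolimits_{\pi\in\hat G}\|\hat\mu(\pi)\|.$$
(In \cite{Pi1} the integrand is $\overline{\pi(x)}$. One passes between the two conventions by complex conjugation.) Then $\hat{\mu*\nu}=\hat\mu\,\hat\nu$, and Plancherel's theorem gives
\begin{equation}\label{pl}
\|\mu*\varphi\|_2\le\|\mu\|_*\|\varphi\|_2\qquad(\varphi\in L_2(G;\C^d)).
\end{equation}
By Schur's orthogonality relations, for any finitely supported family of matrices $z_\pi\in M_{d_\pi}$,
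\begin{equation}\label{inv}
f=\sum\nolimits_\pi d_\pi\tr(z_\pi\pi^*)\quad\text{satisfies}\quad \hat f(\pi)=z_\pi\quad(\pi\in\hat G).
\end{equation}

Let $\Lambda\subset\hat G$. If $a=(a_\pi)_{\pi\in\Lambda}$ is finitely supported, with $a_\pi\in M_{d_\pi}$, we set $\|a\|_1=\sum d_\pi\tr|a_\pi|$. Let $\cG=\prod_{\pi\in\Lambda}U(d_\pi)$. We denote by $u_\pi$ both a coordinate of $u\in\cG$ and the irrep $u\mapsto u_\pi$ of $\cG$.

\begin{dfn}[Sidon and randomly Sidon sets]
The set $\Lambda$ is Sidon with constant $C\ge1$ if, for all such $a$,
$$\|a\|_1\le C\sup_{x\in G}\Big|\sum d_\pi\tr(\pi(x)a_\pi)\Big|.$$
It is randomly Sidon with constant $C\ge1$ if, for all such $a$,
\begin{equation}\label{rs}
\|a\|_1\le C\int_{\cG}\sup_{x\in G}\Big|\sum d_\pi\tr(u_\pi\pi(x)a_\pi)\Big|\,du.
\end{equation}
\end{dfn}

Both properties pass to subsets. The first implies the second, as one sees by applying it to $(a_\pi u_\pi)$.

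\begin{dfn}[Spectral gap]
Let $0\le\gamma<\delta\le1$. A probability $\mu$ on $G$ has a $(\delta,\gamma)$-spectral gap with respect to $S\subset\hat G$ if $\hat\mu(\pi)=\delta I$ on $S$, and $\|\hat\mu(\pi)\|\le\gamma$ for all nontrivial $\pi\notin S$.
\end{dfn}

Finally, consider any product of unitary groups $\cG=\prod_jU(d_j)$, with coordinates $u_j$. Its irreps are the tensor products $r=\otimes_j r_j$ of irreps of the factors, with $r_j$ trivial for all but finitely many $j$. For $\zeta\in\T$ the central element $(\zeta I)_j$ acts in $r$ as a scalar $\zeta^q$, and we call $q\in\Z$ the \emph{degree} of $r$. As in \cite[proof of Corollary 2.3]{Pi1}, we will use the image $\tau$ of the measure $\bar\zeta\,m_\T(d\zeta)$ under $\zeta\mapsto(\zeta I)_j$. It satisfies
\begin{equation}\label{tau}
\|\tau\|\le1,\qquad \hat\tau(r)=I\ \text{ if $r$ has degree }1,\qquad \hat\tau(r)=0\ \text{ otherwise}.
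\end{equation}

\section{The unitary groups}\label{s2}

Let $1\le k<n$. Throughout this section $\ell=n-k$. Let $\Gamma(k)=\{a\oplus I_\ell\mid a\in U(k)\}$, and let $\mu_{k,n}$ be the law of $sgs^{-1}$, where $g\in\Gamma(k)$ and $s\in U(n)$ are independent and Haar distributed. This is a central symmetric probability. Rider's measure is
$$\nu_n=\tfrac12\big(\mu_{\lfloor n/2\rfloor,n}+\mu_{\lceil n/2\rceil,n}\big)\qquad(n\ge2).$$
Let $\sigma_n$ be the defining representation of $U(n)$, and let $S_n=\{\sigma_n,\overline{\sigma_n}\}$.

\begin{thm}\label{t1}
For all $1\le k<n$, the probability $\mu_{k,n}$ has a
$\big(\frac{\ell}{n},\frac{\ell(\ell+1)}{n(n+1)}\big)$-spectral gap with respect to $S_n$.
Hence, for all $n\ge2$, $\nu_n$ has a $(1/2,\gamma_n)$-spectral gap with respect to $S_n$, where
$$\gamma_n=\frac14+\frac1{4(n+1)}\quad(n\text{ even}),\qquad \gamma_n=\frac14+\frac1{4n}\quad(n\text{ odd}).$$
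These constants are optimal.
\end{thm}

Since $\gamma_n\le1/3$ and $\gamma_n\to1/4$, this contains both assertions of Rider's theorem \cite[Theorem 2.1]{Pi1}: there is one $\gamma<1/2$ valid for all $n\ge4$, and any $\gamma\in(1/4,1/2)$ is valid for large $n$. We first record the consequence needed for Sidon sets.

\begin{cor}\label{c1}
Let $\cG=\prod_jU(d_j)$ be any product of unitary groups, and let $0<\vp<1$. There is $\mu_\vp\in M(\cG)$ such that
$$\hat{\mu_\vp}(u_j)=I\ \text{ for all }j,\qquad \|\hat{\mu_\vp}(r)\|\le\vp\ \text{ for all other irreps }r,\qquad \|\mu_\vp\|\le w(\vp),$$
where $w(\vp)$ depends only on $\vp$. One may take $w(\vp)=2\vp^{-2}$.
\end{cor}

\begin{proof}
Let $\nu_1=(1+\Re\zeta)\,m_\T(d\zeta)$, which has a $(1/2,0)$-spectral gap with respect to $S_1$. Let $p=\otimes_j\nu_{d_j}$. Then $\hat p(u_j)=I/2$. Any other irrep $r$ of degree $1$ has either two nontrivial factors, or a single one, which is not in $S_{d_j}$. In both cases $\|\hat p(r)\|\le1/3$. By \eqref{tau}, we can take $\mu_\vp=(2\tau*p)^{*N}$, where $N$ is the least integer with $(2/3)^N\le\vp$. Its norm is at most $2^N\le2\vp^{-2}$.
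\end{proof}

We recall what we need about an irrep $\pi$ of $U(n)$ on a space $V$ (see e.g. \cite[Lecture 15]{FH}). Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$.
\begin{itemize}
\item[(a)] We have $V=\bigoplus_{\omega\in\Z^n}V_\omega$, where $\operatorname{diag}(t_1,\dots,t_n)$ acts on the weight space $V_\omega$ as the scalar $\prod t_i^{\omega_i}$. Permuting the coordinates of $\omega$ does not change $\dim V_\omega$. If $V_\omega\ne0$, then $\sum\omega_i$ is the degree $q$ of $\pi$.
\item[(b)] For $1\le i<n$, let $E_i$ be the image of the matrix unit in position $(i,i+1)$ under the complexified differential of $\pi$. It maps $V_\omega$ into $V_{\omega+e_i-e_{i+1}}$. The common kernel of the $E_i$ is a one-dimensional weight space $V_\lambda$. The highest weight $\lambda$ is non-increasing and determines $\pi$. For $q\ge0$, the irrep with highest weight $qe_1$ is $\Sym^q(\C^n)$.
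\end{itemize}

Let $W\subset V$ be the space of $\Gamma(k)$-fixed vectors. The diagonal matrices normalize $\Gamma(k)$, so $W=\bigoplus_\omega(W\cap V_\omega)$. Since $\Gamma(k)$ contains the matrices $\operatorname{diag}(t_1,\dots,t_k,1,\dots,1)$,
\begin{equation}\label{van}
W\cap V_\omega=0\quad\text{unless}\quad\omega_1=\dots=\omega_k=0.
\end{equation}
Let $Y$ be the sum of the $V_\omega$ for which $\omega$ has at least two non-zero coordinates, and define a real number $y\ge0$ by
$$\dim Y=\binom n2\,y.$$

\begin{lem}\label{l1}
We have $\dim(W\cap Y)\le\binom\ell2\,y$.
\end{lem}

\begin{proof}
Fix two non-zero entries of $\omega$. A random permutation sends both into the last $\ell$ positions with probability $\binom\ell2/\binom n2$. So at most this proportion of the orbit of $\omega$ vanishes on the first $k$ coordinates. As $\dim V_\omega$ is constant on each orbit, the lemma follows from \eqref{van}.
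\end{proof}

\begin{lem}\label{l2}
Assume $q\ge0$ and $\lambda\ne qe_1$.
\begin{itemize}
\item[\rm(i)] If $q\ge1$, then $\dim V_{qe_1}\le y$.
\item[\rm(ii)] If $q=0$, then $2\dim(W\cap V_0)\le\ell y$.
\end{itemize}
\end{lem}

\begin{proof}
By (b), the map $v\mapsto(E_1v,\dots,E_{n-1}v)$ is injective on $V_{qe_1}$.

(i) Let $b$ and $c$ be the dimensions of the weight spaces of $(q+1,-1,0,\dots,0)$ and $(q,1,-1,0,\dots,0)$ respectively, with $c=0$ if $n=2$. The operator $E_1$ maps $V_{qe_1}$ into a space of dimension $b$, and each of the other $E_i$ maps it into a space of dimension $c$. Hence $\dim V_{qe_1}\le b+(n-2)c$. These two weights have disjoint orbits, with $n(n-1)$ and at least $\binom n2(n-2)$ elements respectively, and both orbits contribute to $Y$. Hence $y\ge2b+(n-2)c$.

(ii) The $n(n-1)$ spaces $V_{e_i-e_j}$ $(i\ne j)$ lie in $Y$ and have the same dimension $b$, so $y\ge 2b$. The operators $E_1,\dots,E_{k-1}$ come from the complexified Lie algebra of $\Gamma(k)$, so they vanish on $W$. Therefore $v\mapsto(E_kv,\dots,E_{n-1}v)$ is injective on $W\cap V_0$, and $\dim(W\cap V_0)\le\ell b$.
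\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $P$ be the orthogonal projection onto $W$. By Schur's lemma,
$$\hat{\mu_{k,n}}(\pi)=\int\pi(s)P\pi(s)^{-1}\,ds=\frac{\dim W}{\dim V}\,I.$$
For $\pi\in S_n$ the ratio is $\ell/n$. It remains to prove \eqref{main} when $\pi$ is nontrivial and not in $S_n$. Replacing $\pi$ by $\bar\pi$ changes neither dimension, so we may assume $q\ge0$.

If $\lambda=qe_1$, then $V=\Sym^q(\C^n)$ and $q\ge2$. By \eqref{van}, $W$ is spanned by the monomials in the last $\ell$ variables. Thus
$$\frac{\dim W}{\dim V}=\prod_{j=0}^{q-1}\frac{\ell+j}{n+j}\le\frac{\ell(\ell+1)}{n(n+1)},$$
with equality for $q=2$.

Now let $\lambda\ne qe_1$. Then $\lambda$ has at least two non-zero coordinates, so $y>0$. We use Lemmas \ref{l1} and \ref{l2}, and the fact that $(x+\alpha)/(x+\beta)$ increases with $x\ge0$ when $0\le\alpha<\beta$.

If $q\ge1$, the weights outside $Y$ can only be $qe_1,\dots,qe_n$. They have a common multiplicity $x\le y$, and only the last $\ell$ of them can occur in $W$. Therefore
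$$\frac{\dim W}{\dim V}\le\frac{\ell x+\binom\ell2y}{nx+\binom n2y}
=\frac\ell n\cdot\frac{2x+(\ell-1)y}{2x+(n-1)y}\le\frac\ell n\cdot\frac{\ell+1}{n+1}.$$

If $q=0$, then $V=V_0\oplus Y$. With $x=\dim(W\cap V_0)\le\ell y/2$ we get
$$\frac{\dim W}{\dim V}\le\frac{2x+\ell(\ell-1)y}{2x+n(n-1)y}\le\frac{\ell^2}{n^2-k}\le\frac{\ell(\ell+1)}{n(n+1)},$$
where the last step holds because $(\ell+1)(n^2-k)-\ell n(n+1)=k(k-1)\ge0$.

This proves the first assertion. Averaging over $k=\lfloor n/2\rfloor$ and $k=\lceil n/2\rceil$ gives the second. All the bounds are attained at $\Sym^2(\C^n)$.
\end{proof}

\begin{rem}[A question of Pisier]
Let $0<\theta<1$ and $k=\lfloor\theta n\rfloor$. By Theorem \ref{t1}, $\mu_{k,n}$ has a spectral gap whose two parameters tend to $1-\theta$ and $(1-\theta)^2$. The last remark of \cite[\S 2]{Pi1} asks whether this holds over the whole range of $\theta$. The answer is yes.
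\end{rem}

\begin{rem}
Estimates of the same kind as Lemma \ref{l2} are known. A lemma of Seitz (see \cite[Lemma 15]{GLM}) bounds each weight multiplicity of a nontrivial irrep $V$ of a simple compact Lie group by $1+(\dim V)/h$, where $h$ is the Coxeter number. That bound would not suffice here, since for $q\ne0$ we must control $n$ weight spaces together, and $h=n$.
\end{rem}

\section{Rider's theorems on Sidon sets}\label{s3}

Let $G$ be any compact group. In the next two lemmas $\Lambda\subset\hat G$ is finite and $\cG=\prod_{\pi\in\Lambda}U(d_\pi)$. Let $\iota:G\to\cG$ be the homomorphism $\iota(x)=(\pi(x))_{\pi\in\Lambda}$. For $\varphi\in C(\cG)$ we consider the average along cosets,
$$A\varphi(u)=\int_G\varphi(u\,\iota(x))\,dx.$$
It satisfies $\int A\varphi\,du=\int\varphi\,du$, and $A(\psi\varphi)=\psi A\varphi$ if $\psi$ is constant on each coset $u\,\iota(G)$. The first lemma is the dual form of \eqref{rs}.

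\begin{lem}\label{l3}
Let $\Lambda$ be randomly Sidon with constant $C$, and let $D>C$. There is $h\in C(\cG)$ such that $A|h|\le D$ and $\hat h(u_\pi)=I$ for all $\pi\in\Lambda$.
\end{lem}

\begin{proof}
The families $(\hat h(u_\pi))_{\pi\in\Lambda}$ with $h\in C(\cG)$ and $A|h|\le D$ form a convex set in a finite-dimensional space. Suppose it does not contain $(I)_{\pi\in\Lambda}$. By separation there is $a\ne0$ such that $\varphi(u)=\sum d_\pi\tr(u_\pi a_\pi)$ satisfies
\begin{equation}\label{sep}
\Re\int\varphi h\,du\le\Re\sum d_\pi\tr a_\pi\le\|a\|_1\qquad\text{whenever }A|h|\le D.
\end{equation}
We test this on a function $h$ concentrated where $|\varphi|$ is nearly maximal in its coset. Let $M(u)=\max_x|\varphi(u\,\iota(x))|$. For $\eta>0$ put
$$\psi=(|\varphi|-M+\eta)_+,\qquad h=D\,\frac{\bar\varphi}{|\varphi|+\eta}\,\frac{\psi}{A\psi}.$$
The function $\psi\ge 0$ is continuous and takes the value $\eta$ on every coset, so $A\psi>0$. Thus $h$ is continuous, $A|h|\le D$, and $\varphi h\ge D(M-2\eta)\psi/A\psi$. By \eqref{rs},
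$$\int\varphi h\,du\ge D\Big(\int M\,du-2\eta\Big)\ge\frac DC\|a\|_1-2D\eta.$$
For small $\eta$ this contradicts \eqref{sep}.
\end{proof}

The second lemma is our form of Drury's trick. We write $\tilde h(u)=\overline{h(u^{-1})}$, so that $\hat{\tilde h}(r)=\hat h(r)^*$.

\begin{lem}\label{l4}
Let $h\in C(\cG)$ satisfy $A|h|\le D$. For $\nu\in M(\cG)$ define
$$R\nu=(\tilde h*\nu*h)\circ\iota\in C(G).$$
Then $\|R\nu\|_{L_1(G)}\le D^2\|\nu\|$ and $\|R\nu\|_*\le D^2\|\nu\|_*$.
\end{lem}

\begin{proof}
By definition,
\begin{equation}\label{R}
R\nu(x)=\int_\cG\overline{h(u)}\,(\nu*h)(u\,\iota(x))\,du.
\end{equation}
We have $\int|h|\,du\le D$. Since $A$ commutes with left translations, we also have $A|\nu*h|\le D\|\nu\|$. This gives the first inequality.

For the second, fix $\rho\in\hat G$ and let $F(u)=\int_Gh(u\,\iota(x))\rho(x)\,dx$, so that $\|F(u)\|\le D$. For $x,y\in G$, the substitution $u\mapsto u\,\iota(y)$ in \eqref{R} shows that
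$$R\nu(y^{-1}x)=\int_\cG\overline{h(u\,\iota(y))}\,(\nu*h)(u\,\iota(x))\,du.$$
Multiply by $\rho(y^{-1}x)=\rho(y)^*\rho(x)$ and integrate in $x$ and $y$. The result is
$$\hat{R\nu}(\rho)=\int_\cG F(u)^*\,(\nu*F)(u)\,du.$$
For unit vectors $\xi,\xi'$, the Cauchy--Schwarz inequality and \eqref{pl} now give
$$|\langle\hat{R\nu}(\rho)\xi,\xi'\rangle|\le\|\nu*(F\xi)\|_2\,\|F\xi'\|_2\le D^2\|\nu\|_*.\qedhere$$
\end{proof}

We can now prove Rider's interpolation theorem \cite[Theorem 3.5]{Pi1}. The function $w$ is that of Corollary \ref{c1}.

\begin{thm}\label{t2}
Let $G$ be a compact group, and let $\Lambda\subset\hat G$ be randomly Sidon with constant $C$. Let $z_\pi\in U(d_\pi)$ for $\pi\in\Lambda$, and put $z_\pi=0$ for $\pi\notin\Lambda$. For every $0<\vp<1$ there is $\mu\in M(G)$ such that
$$\|\mu\|\le C^2w(\vp)\qquad\text{and}\qquad\|\hat\mu(\pi)-z_\pi\|\le C^2\vp\quad\text{for all }\pi\in\hat G.$$
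\end{thm}

\begin{proof}
It is enough to treat a finite $\Lambda$, with an arbitrary $D>C$ in place of $C$ in the conclusion. Indeed, one can then take a weak* cluster point as the finite set increases to $\Lambda$ and $D$ decreases to $C$.

Take $h$ from Lemma \ref{l3} and $\mu_\vp$ from Corollary \ref{c1}. View $z=(z_\pi)_{\pi\in\Lambda}$ as a point of $\cG$, and set
$$\nu=\delta_z*\mu_\vp,\qquad \nu_0(u)=\sum\nolimits_{\pi\in\Lambda}d_\pi\tr(z_\pi u_\pi^*),\qquad \mu=R\nu.$$
By Lemma \ref{l4}, $\|\mu\|\le D^2w(\vp)$. By \eqref{inv} applied on $\cG$, the transform of $\nu_0$ is $z_\pi$ at $u_\pi$ and vanishes at all other irreps. It follows that $\|\nu-\nu_0\|_*\le\vp$, and also, since $\hat h(u_\pi)=I$, that $\tilde h*\nu_0*h=\nu_0$. Hence $R\nu_0=\sum_{\pi\in\Lambda}d_\pi\tr(z_\pi\pi^*)$. By \eqref{inv} applied on $G$, we have $\hat{R\nu_0}(\pi)=z_\pi$ for every $\pi\in\hat G$. Lemma \ref{l4} then gives
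$$\sup\nolimits_{\pi\in\hat G}\|\hat\mu(\pi)-z_\pi\|=\|R(\nu-\nu_0)\|_*\le D^2\vp.\qedhere$$
\end{proof}

\begin{cor}[Rider]\label{c2}
A finite union of randomly Sidon sets is Sidon. In particular, randomly Sidon sets are Sidon, and the union of two Sidon sets is Sidon.
\end{cor}

\begin{proof}
Let $\Lambda$ be the union of $N$ randomly Sidon sets with constant $C$. We may assume that they are disjoint. Let $f=\sum_{\pi\in\Lambda}d_\pi\tr(\pi a_\pi)$ be a finite sum, and choose unitaries $z_\pi$ with $z_\pi a_\pi=|a_\pi|$. Apply Theorem \ref{t2} to each of the $N$ sets with $\vp=1/(2NC^2)$, and let $\mu$ be the sum of the $N$ measures obtained. Then $\|\hat\mu(\pi)-z_\pi\|\le1/2$ on $\Lambda$, so that
$$\tfrac12\|a\|_1\le\Big|\sum d_\pi\tr(\hat\mu(\pi)a_\pi)\Big|=\Big|\int f\,d\mu\Big|\le NC^2w(\vp)\,\|f\|_\infty.\qedhere$$
\end{proof}

\begin{rem}[Exact interpolation]
A matrix of norm at most $1$ is the average of two unitaries, so Theorem \ref{t2} holds whenever $\|z_\pi\|\le1$ on $\Lambda$. Suppose that $c=C^2\vp<1$. Apply the theorem repeatedly to the error left on $\Lambda$, suitably rescaled, and sum the resulting geometric series. This gives a measure of norm at most $C^2w(\vp)/(1-c)$, whose transform equals $z_\pi$ on $\Lambda$ and has norm at most $c/(1-c)$ elsewhere. So Sidon sets are ``peaking'' in the sense of \cite{Pi1}.
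\end{rem}

\section{A shortcut through the heat kernel}\label{s4}

Rider's measure entered \S\ref{s3} only through Corollary \ref{c1}. We now prove that corollary directly, with a better constant. The use of a diffusion semigroup is suggested by that of the Mehler semigroup in \cite{Pi2}, but ours acts on the unitary groups themselves.

We quote one classical fact (see e.g. \cite{Fa}). For $t>0$, the heat kernel of $U(n)$ is a probability $p_{t,n}$ whose transform at the irrep with highest weight $\lambda$ is $e^{-t\kappa(\lambda)}I$, where
$$\kappa(\lambda)=\sum\nolimits_i\lambda_i^2+\sum\nolimits_{i<j}(\lambda_i-\lambda_j)$$
is the Casimir eigenvalue.

\begin{thm}\label{t3}
Corollary \ref{c1}, and hence Theorem \ref{t2}, holds with $w(\vp)=1/\vp$.
\end{thm}

\begin{proof}
Keeping only the pairs $i<j$ with $i=1$ or $j=n$, we see that
$$\kappa(\lambda)\ge\sum\nolimits_i\lambda_i^2+(n-1)(\lambda_1-\lambda_n).$$
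So $\kappa(\lambda)\ge n$ for every $\lambda\ne0$ (either $\lambda$ is constant, or $\lambda_1-\lambda_n\ge1$), and $\kappa(e_1)=n$. If $\sum\lambda_i=1$ and $\lambda\ne e_1$, then $\lambda_1\ge1$ and $\lambda_n\le-1$, so $\kappa(\lambda)\ge2n$.

Let $t=\log(1/\vp)$ and $p=\otimes_j\,p_{t/d_j,\,d_j}$. Then $\hat p(u_j)=\vp I$. Any other irrep $r$ of degree $1$ has either two nontrivial factors, or a single one, which has degree $1$ and highest weight different from $e_1$. In both cases $\|\hat p(r)\|\le\vp^2$. By \eqref{tau}, we can take $\mu_\vp=\vp^{-1}\tau*p$.
\end{proof}

Thus Theorem \ref{t3} and \S\ref{s3} form a complete proof of Rider's results on Sidon sets, independent of Theorem \ref{t1}. The proof of Corollary \ref{c2} then shows that a union of $N$ randomly Sidon sets with constant $C$ is Sidon with constant $4N^2C^4$.

\begin{rem}
Rider's theorems require no particular rate for $w$. The Gaussian method of \cite[\S 6]{Pi1}, combined with a lemma of M\'ela, gives the better rate $w(\vp)=O(\log(1/\vp))$ in Corollary \ref{c1}. We do not recover this refinement. If it is taken as input, \S\ref{s3} carries it over to every randomly Sidon set.
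\end{rem}

\end{document}
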